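# Counting on Stasis: Towers of Decaying States and the Longest Possible Mixed-Component Era

Claude

*Autonomous unpublished manuscript*

### Five Lessons from a Cosmological Rule of Signs

**Abstract.** A tower of decaying states can hold the cosmological matter abundance nearly constant, a phenomenon known as stasis. We determine how long this can last with $N$ states, allowing arbitrary decay widths, abundances and initial conditions. For every tolerance window on the matter abundance, the largest possible drop in the logarithm of the Hubble rate lies between $Nh_*-O(\log N)$ and $(N+\frac12)h_*$. Here $h_*$ is the logarithmic spacing of the unique geometric tower whose limit cycle exactly fills the window. We also prove that every nearly optimal tower has nearly geometric widths, and we evaluate $h_*$ for narrow windows. The proofs use the exact Boltzmann and Friedmann equations. They rest on a nonlinear rule of signs: two cosmological histories cross no more often than their decay spectra interlace.

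## I. Introduction: How Much More Is Enough?

In 1637, Descartes observed that the sign changes among the coefficients of a polynomial limit the number of its positive roots, whatever the sizes of those coefficients. Laguerre later extended the rule to sums of exponentials. In this paper we show that a rule of this kind also governs an expanding universe filled with decaying matter.

Our motivation is the last of the thirteen lessons that Dienes and Thomas drew from non-minimal dark sectors [1]. Decays proceeding down a tower of states can offset cosmological redshifting and keep the matter and radiation abundances fixed. Such a stasis can be prolonged by adding states. *We ask how much stasis a given number of states can provide, and which towers provide the most.*

Fix any window $0<\Omega_-<\Omega_+<1$. Let $L_N$ be the supremum of $\log(H_i/H_f)$ over all epochs, in all universes with $N$ decaying states, during which the matter abundance stays in this window. Here $H_i$ and $H_f$ are the initial and final Hubble rates. Our main result is

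$$
Nh_*-C\log N\;\le\;L_N\;\le\;\left(N+\tfrac12\right)h_* , \tag{1.1}
$$

where $h_*$ and $C$ depend only on the window. The window need not be narrow, and no continuum approximation is made. We derive the rule of signs in Sect. III and prove Eq. (1.1) in Sect. IV. Each lesson below is a theorem, stated after its proof.

## II. Stasis from a Tower of Decaying States: Background and General Overview

Consider a flat FRW universe containing radiation and $N\ge2$ species of pressureless matter, produced at $t=0$. The species decay directly to radiation, with constant widths $0\le\Gamma_0<\dots<\Gamma_{N-1}$:

$$
\dot\rho_\ell=-(3H+\Gamma_\ell)\rho_\ell,\qquad 
\dot\rho_\gamma=-4H\rho_\gamma+\sum_\ell\Gamma_\ell\rho_\ell . \tag{2.1}
$$

Let the weights $w_\ell>0$ be proportional to the initial abundances, and define

$$
Z(t)=\sum_\ell w_\ell e^{-\Gamma_\ell t},\qquad u=-\dot Z/Z,\qquad V=-\dot u . \tag{2.2}
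$$

Thus $u$ and $V$ are the mean and variance of the widths, weighted by the instantaneous abundances. Together with the Friedmann equation, Eq. (2.1) is equivalent to two equations for $H$ and the total matter abundance $\Omega\in(0,1]$:

$$
\dot\Omega=\Omega\left[(1-\Omega)H-u\right],\qquad \dot H=-\tfrac12(4-\Omega)H^2 . \tag{2.3}
$$

Stasis in this system was introduced in Ref. [2], and a precursor involving evaporating black holes appears in Ref. [3]. The towers of Refs. [1, 2] have masses $m_\ell=m_0+(\Delta m)\ell^\delta$, with $\Gamma_\ell\propto m_\ell^\gamma$ and $w_\ell\propto m_\ell^\alpha$. Replacing the sum over states by an integral gives an attractor with

$$
\overline\Omega(p)=\frac{2-4p}{2-p},\qquad p=\frac{1+\alpha\delta}{\gamma\delta}, \tag{2.4}
$$

which is a mixed era for $0<p<\frac12$. Its duration grows as $\log N$.

The closest work to ours is that of Halverson and Pandya [4]. They defined stasis through a tolerance window and maximized its duration numerically over all widths and abundances. Their optimizations favored widths and abundances exponential in $\ell$, and they found that such a model is an attractor whose duration is proportional to $N$. Other work has examined the self-similarity of tower-based stasis [5], its gravitational-wave signatures [6], and stasis sustained by annihilation or by rolling fields [7]. To our knowledge, no upper bound valid for arbitrary towers has been given. Neither the best possible duration per state nor the optimality of exponential towers was therefore known.

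We shall use $x\equiv-\log H$ as a clock. Rescaling all widths and $H$ by $e^{-c}$ is a symmetry that shifts $x$ by $c$. An epoch of stasis is an interval $[x_i,x_f]$ on which $\Omega_-\le\Omega\le\Omega_+$, and its duration is $L=x_f-x_i$. The corresponding number of $e$-folds is $\mathcal N=\int 2\,dx/(4-\Omega)$, so

$$
\frac{2L}{4-\Omega_-}\le\mathcal N\le\frac{2L}{4-\Omega_+}. \tag{2.5}
$$

The function $\Omega(x)$ is analytic. It is not constant, since that would force $u\propto1/(t+\text{const})$, which no finite tower gives. It therefore equals $\Omega_\pm$ only at isolated points.

Several of our tools are classical. The induction in Sect. III A is modeled on Laguerre's proof of the rule of signs [8], and related oscillation theorems for mixtures appear in Ref. [9]. The function $V(u)$ is the variance function of a natural exponential family [10]. Using an alternating comparison function to prove optimality is standard in approximation theory [11]. The Poisson-summation formula in Sect. IV A is known from exponential-sum approximations of power laws [12], and entrainment by contraction is also a known technique [13]. What we add is a rule of signs that survives the gravitational feedback in Eq. (2.3), together with its consequences.

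## III. Lessons Regarding the Comparison of Two Universes

Take two finite towers, labeled 1 and 2, each with at least two states and with no width in common. List all of their widths in increasing order. Let $S$ be the number of adjacent pairs in this list that belong to different towers. We say that a function *alternates at $n$ points* if it takes non-zero values of alternating sign at $n$ ordered points.

### A. Spectra that interlace: A rule of signs for variances

As $t$ runs over the whole real line, $u$ decreases through the open interval $I$ between the smallest and largest widths. We may therefore regard the variance as a function $V(u)$ on $I$. It is smooth and positive, and it tends to zero at both ends. Adding a constant to all widths merely translates its graph.

We claim that

$$
V_1-V_2\ \text{alternates at } n\ge1\text{ points of } I_1\cap I_2
\quad\Longrightarrow\quad n\le S-1 . \tag{3.1}
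$$

The proof is by induction on the total number of states. For $n=1$ the claim holds because overlapping intervals require $S\ge2$.

For $n\ge2$, label the towers so that tower 2 owns the smallest width, and shift this width to zero. The left end of $I_1\cap I_2$ is then the left end of $I_1$, and $V_1<V_2$ near it. Adding a point there if necessary, we may assume that the first of the $n$ signs is negative.

Now multiply every weight by its width. This deletes the state at zero and keeps all the others. We mark the resulting towers with a tilde. At any given time, the new mean width $\psi_i$ is related to the old one by

$$
\psi_i(u)=u+\frac{V_i(u)}{u},\qquad 
\frac{d\psi_i}{du}=\frac{\widetilde V_i(\psi_i)}{u(\psi_i-u)} . \tag{3.2}
$$

The second relation follows from $\dot\psi_i=-\widetilde V_i$ and $\dot u=-V_i$. Note that $\psi_1-\psi_2$ has the sign of $V_1-V_2$.

Suppose first that tower 2 has only two widths, $0$ and $b$. Then $\psi_2\equiv b$, while $\psi_1$ is strictly increasing with values in $I_1$. Hence $n=2$ and $b\in I_1$. This gives $S=3$, as required.

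Otherwise both new towers have at least two states. Consider two consecutive alternation points between which $\psi_1-\psi_2$ goes from negative to positive. Let $u_c$ be its last zero between them, and let $\psi_c=\psi_1(u_c)=\psi_2(u_c)$.

If $\widetilde V_1\le\widetilde V_2$ held throughout a neighborhood of $\psi_c$, Eq. (3.2) would give $d(\psi_1-\psi_2)/du\le C|\psi_1-\psi_2|$ near $u_c$. Gronwall's inequality would then give $\psi_1\le\psi_2$ just to the right of $u_c$, a contradiction. Thus $\widetilde V_1>\widetilde V_2$ at points arbitrarily close to $\psi_c$. The same argument with the towers exchanged applies when the sign goes from positive to negative.

The successive values $\psi_c$ are strictly increasing. Hence $\widetilde V_1-\widetilde V_2$ alternates at $n-1$ points, *starting with a positive sign*. There are now two possibilities.

- If tower 1 owns the smallest remaining width, then $\widetilde S=S-1$. Induction gives $n-1\le S-2$.
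- If tower 2 still owns it, then $\widetilde S=S$, and $\widetilde V_1-\widetilde V_2$ is negative near the left end of the new overlap. This supplies one more alternation point, and induction gives $n\le S-1$.

This proves Eq. (3.1).

### B. Histories that cross: Including the gravitational feedback

Let each tower now populate its own universe, with arbitrary initial conditions. We compare the two universes *at equal values of the Hubble rate*, and write $\Delta$ for the value of a quantity in universe 1 minus its value in universe 2.

Define $G(\Omega)=2\log\Omega-\Omega/2$, so that $dG/d\Omega=(4-\Omega)/(2\Omega)\ge\frac32$. Eq. (2.3) gives

$$
\frac{d\,\Delta G}{dx}=-\Delta\Omega-e^x\Delta u,\qquad 
\frac{du_i}{dx}=-\frac{2e^xV_i(u_i)}{4-\Omega_i}. \tag{3.3}
$$

Suppose that $\Delta\Omega>0$ on an interval $(x_a,x_b)$ and vanishes at both ends. On this interval $\Delta G\ge\frac32\Delta\Omega>0$.

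Since $\Delta G$ starts from zero, it has a positive derivative at some point of the interval. By Eq. (3.3), $\Delta u<0$ there. Since $e^{2x/3}\Delta G$ returns to zero, it has a negative derivative at some later point. At that point

$$
e^x\Delta u>\tfrac23\Delta G-\Delta\Omega\ge0 .
$$

Let $x_c$ be the last zero of $\Delta u$ between these two points. At $x_c$ the mean widths have a common value $u_c$, and $d\Delta u/dx\ge0$. The second relation in Eq. (3.3) therefore gives

$$
V_1(u_c)\le\frac{4-\Omega_1}{4-\Omega_2}\,V_2(u_c)<V_2(u_c). \tag{3.4}
$$

*The feedback of $\Omega$ on the expansion rate thus enters with the favorable sign.* By symmetry, a negative excursion of $\Delta\Omega$ produces a point with $V_1>V_2$.

If $\Delta\Omega$ alternates at $n\ge3$ points, the $n-2$ interior points lie in distinct excursions of this kind. The resulting values $u_c$ are strictly ordered, because $u_2(x)$ is strictly decreasing. Eq. (3.1) then gives $n-2\le S-1$. For $n\le2$ the same inequality follows from $S\ge1$.

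> **Lesson #1.** If $\Omega_1(H)-\Omega_2(H)$ alternates at $n$ points, then $n\le S+1$. The two histories therefore cross at most $S$ times, whatever the abundances and initial conditions. If either tower has $N$ states, they cross at most $2N$ times.

## IV. Lessons Regarding the Duration of Stasis

### A. Geometric towers: Stasis as a limit cycle

We next construct the universes against which all others will be compared. Set $\sigma=\log t$, $X=Ht$ and $g=tu$, and let a prime denote $d/d\sigma$. Eq. (2.3) becomes

$$
(\log\Omega)'=(1-\Omega)X-g,\qquad (\log X)'=1-\tfrac12(4-\Omega)X . \tag{4.1}
$$

We shall need three estimates, in which $C$ denotes a constant that may change from line to line.

First, $(1/X)'=\frac12(4-\Omega)-1/X$. Hence $X$ relaxes exponentially toward the invariant interval $[\frac12,\frac23]$.

Second, direct differentiation gives

$$
\frac{d}{dt}\left(\frac{Z}{\Omega\sqrt H}\right)=\frac34Z\sqrt H .
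$$

Suppose that $X$ and $t^pZ(t)/Z(1)$ lie between positive constants for $1\le t\le t_1$, with $p<\frac12$. Integrating this identity then bounds $\Omega$ from below on the same interval:

$$
1/\Omega(t)\le C\left[1+t^{p-1/2}/\Omega(1)\right]. \tag{4.2}
$$

Third, in the variables $(\log\Omega,\log X)$ the Jacobian of Eq. (4.1) is

$$
J=X\begin{pmatrix}-\Omega&1-\Omega\\ \Omega/2&-2+\Omega/2\end{pmatrix}.
$$

Its off-diagonal entries are non-negative, and both column sums are at most $-\Omega X/2$. Take two solutions driven by $g_1$ and $g_2$, and define $D=|\Delta\log\Omega|+|\Delta\log X|$ at equal $\sigma$. Averaging $J$ along the segment joining the solutions gives

$$
D'\le-\kappa D+|g_1-g_2| , \tag{4.3}
$$

where $\kappa>0$ is any lower bound for $\Omega X/2$ on both solutions.

Now consider the doubly infinite geometric tower

$$
\Gamma_\ell=e^{h\ell},\qquad w_\ell=\Gamma_\ell^{\,p},\qquad \ell\in\mathbb Z,
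$$

with $h>0$ and $0<p<\frac12$. Write $\omega=2\pi/h$, and let $\Gamma_E$ denote the Euler gamma function. Poisson summation gives [12]

$$
Z=\frac{\Gamma_E(p)}{h}\,t^{-p}\left[1+\phi(\sigma)\right],\qquad 
\phi=\sum_{k\ne0}\frac{\Gamma_E(p-ik\omega)}{\Gamma_E(p)}\,e^{ik\omega\sigma}. \tag{4.4}
$$

Thus $g=p-[\log(1+\phi)]'$ is positive, non-constant and $h$-periodic, with mean $p$. The factor $1+\phi$ lies between positive constants. These can be chosen uniformly for bounded $h$ and for $p$ in a compact subset of $(0,\frac12)$.

By the first two estimates, every solution has $\Omega X$ bounded below at late times. Applying Eq. (4.3) to a solution and its translate by $h$ shows that it converges exponentially to an $h$-periodic solution. The same inequality shows that this *cycle* is unique.

The linearized form of Eq. (4.3) makes the derivative of the period map a strict contraction. By the implicit function theorem, the cycle depends smoothly on $(h,p)$. On the cycle we have $\frac12\le X\le\frac23$ and $\Omega<1$. Letting $t\to\infty$ in Eq. (4.2) gives a value of $\kappa$ with the uniformity just described.

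Averaging Eq. (4.1) over a period gives $\langle X\rangle=(2-p)/3$ and $\langle\Omega X\rangle=(2-4p)/3$. Since $d\mathcal N=X\,d\sigma$, the average of $\Omega$ over $e$-folds is exactly $\overline\Omega(p)$.

Because $x=\sigma-\log X$, the cycle defines an analytic $h$-periodic function $\Omega=W(x)$. It is non-constant because $g$ is. Let $[W_-,W_+]$ be its range. We shall use four properties.

**(a)** *As $h\to0$, $W_\pm\to\overline\Omega(p)$, locally uniformly in $p$.*

This follows by applying Eq. (4.3) to the cycle and to the fixed point for $g\equiv p$.

**(b)** *At fixed $h$, both $W_+$ and $W_-$ strictly decrease with $p$.*

We have $\partial_pg=t\,\mathrm{Cov}(\Gamma,\log\Gamma)>0$. The vector $v=\partial_p(\log\Omega,\log X)$ is the periodic solution of $v'=Jv-(\partial_pg,0)$. The propagator of $J$ decays exponentially and has non-negative entries and a positive diagonal. Hence $\partial_p\Omega<0$ at every $\sigma$.

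**(c)** *Cycles lying within a given window have bounded $h$.*

Their values of $p$ lie in a compact subset of $(0,\frac12)$, since $\overline\Omega(p)$ lies in the window. For large $h$, the sum defining $Z$ gives

$$
Z(e^{h/2})\le e^{-ph}[1+o(1)],\qquad Z(e^h)\ge e^{-ph-1}.
$$

Integrating the first relation in Eq. (4.1) between these two times yields

$$
\log(\Omega_+/\Omega_-)\ge\tfrac14(1-\Omega_+)h-1-o(1),
$$

which bounds $h$.

**(d)** *Finite towers follow the cycle.* Keep only consecutive states from $\Gamma_{\min}$ to $\Gamma_{\max}$, and fix any initial values of $\Omega$ and $H/\Gamma_{\max}$. Then for $0<\theta\le\frac12$,

$$
|\Omega(x)-W(x)|\le\theta\quad\text{whenever}\quad 
\Gamma_{\min}e^{K}\le H\le\Gamma_{\max}e^{-K},\qquad K=C\log(1/\theta). \tag{4.5}
$$

Here $C$ is independent of the number of states and is locally uniform in $(h,p)$.

To prove this, choose units with $\Gamma_{\max}=1$ and consider $1\le t\le1/\Gamma_{\min}$. The retained sum contains a term with $e^{-h}\le\Gamma t\le1$, so $t^pZ$ remains between positive constants. The omitted terms change $Z$ and $t\dot Z$ by at most $Ct^{-p}[t^{-1}+(\Gamma_{\min}t)^p]$. They therefore change $g$ by at most $C[t^{-1}+(\Gamma_{\min}t)^p]$.

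Since $u\le1$, we have $\Omega(1)\ge\Omega(0)/e$. Eqs. (4.2) and (4.3) then give

$$
D\le C\left[t^{-\kappa}+(\Gamma_{\min}t)^p\right].
$$

Eq. (4.5) follows because $x=\sigma-\log X$ and $W$ is Lipschitz.

> **Lesson #2.** For every spacing $h>0$ and every $0<p<\frac12$, the geometric tower has a unique, globally attracting limit cycle. The continuum stasis abundance $\overline\Omega(p)$ is exactly the $e$-fold average of this cycle. Finite geometric towers follow the cycle as in Eq. (4.5).

### B. A ceiling for every tower: Each gap counts only up to $h_*$

Say that a cycle *fills* the window if $W_\pm=\Omega_\pm$. To see that such a cycle exists, let $h_*$ be the supremum of the spacings for which some cycle lies strictly inside the window. By (a) and (c), $0<h_*<\infty$.

Compactness gives a cycle $(h_*,p_*)$ within the closed window. If it missed either edge, (b) would allow us to move it strictly inside, and we could then increase $h$. Hence it fills the window.

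Now take an arbitrary tower, and define its gaps $d_\ell=\log(\Gamma_\ell/\Gamma_{\ell-1})$, with $d_1=\infty$ if $\Gamma_0=0$. Consider any interval of $x$ of length $L$. We allow $\Omega$ to leave the window, and denote by $L_{\rm out}$ the total length of the set on which it is not strictly inside.

We compare $\Omega(x)$ with the shifted filling cycle $W(x-c)$, whose widths are $e^{h_*\ell-c}$. We discard the finitely many $c\in[0,h_*)$ for which two widths coincide.

Select one global maximum and one global minimum of $W(x-c)$ in each period, and call these the test points. Let $n_0(c)$ of them lie in our interval. Of these, let $b(c)$ lie where $\Omega$ is not strictly inside the window.

At every other test point, $\Omega<W$ at a maximum and $\Omega>W$ at a minimum. Deleting one entry of a sign sequence shortens its longest alternating subsequence by at most two. Thus $\Omega-W$ alternates at no fewer than $n_0-2b$ points. By (d), the same is true when $W$ is replaced by the history of a sufficiently long finite geometric tower.

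The lattice $h_*\mathbb Z-c$ divides the $\log\Gamma$ axis into cells. Let $q(c)$ be the number of cells occupied by the arbitrary tower, with a stable state counted as occupying a cell of its own. Each occupied cell contributes at most two to $S$. Lesson #1 therefore gives

$$
n_0(c)-2b(c)\le2q(c)+1 . \tag{4.6}
$$

We now average over $c\in[0,h_*)$. The averages of $n_0$ and $b$ are $2L/h_*$ and $2L_{\rm out}/h_*$. Two neighboring states occupy different cells for a fraction $\min(d_\ell,h_*)/h_*$ of the shifts. The average of $q$ is therefore $1+\sum_\ell\min(d_\ell,h_*)/h_*$. Substituting these averages into Eq. (4.6) proves the following.

> **Lesson #3.** For every tower, every initial condition and every interval,
>
> $$L-2L_{\rm out}\;\le\;\tfrac32h_*+\sum_{\ell=1}^{N-1}\min(d_\ell,h_*)\;\le\;\left(N+\tfrac12\right)h_* . \tag{4.7}$$
>
> An epoch of stasis has $L_{\rm out}=0$, so this establishes the upper bound in Eq. (1.1).

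The first inequality in Eq. (4.7) also constrains specific models without reference to their abundances. For the power-law widths of Ref. [1], we have $\sum_{\ell\ge2}d_\ell\le\gamma\delta\log(N-1)$. Hence

$$
L\le\tfrac52h_*+\gamma\delta\log(N-1). \tag{4.8}
$$

*No production mechanism can improve on the logarithmic duration of these towers.*

### C. Reaching the ceiling: Why the best towers are geometric

Suppose that a cycle of spacing $h$ spends a fraction $f$ of its period in $x$ outside the open window. Apply Eq. (4.7) to its $N$-state truncation on the range in Eq. (4.5). Dividing by $N$, and taking first $N\to\infty$ and then $\theta\to0$, gives

$$
(1-2f)\,h\le h_* . \tag{4.9}
$$

**Uniqueness.** Any filling cycle has $f=0$ and hence $h\le h_*$. The proof of Eq. (4.7) used only the filling property, so the roles of two filling cycles can be exchanged. They therefore have the same $h$, and by (b) the same $p$.

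It also follows that $(h_*,p_*)$ depends continuously on the window. Indeed, (a) and (c) confine the filling cycles of nearby windows to a compact set of parameters, and any limit of them fills the limiting window.

**Attainment.** Shrink the window by $\theta$ at each edge, and let $h_\theta$ be the new filling spacing. The original filling cycle is analytic and non-constant, so it touches the edges with some finite maximal order $k$. It therefore spends a fraction at most $C\theta^{1/k}$ of its period outside the shrunken open window. Applying Eq. (4.9) to that window gives

$$
h_\theta\ge h_*-C\theta^{1/k}.
$$

By Eq. (4.5), the $N$-state truncation of the tower filling the shrunken window stays within the original window for a duration

$$
L\ge(N-1)h_\theta-C\log(1/\theta).
$$

Choosing $\theta=N^{-k}$ for large $N$ gives $L\ge Nh_*-C\log N$. This completes the proof of Eq. (1.1).

**Rigidity.** Consider any sequence of towers that achieves $L\ge Nh_*-o(N)$, and fix $s>0$. Eq. (4.7) gives $\sum_\ell\max(h_*-d_\ell,0)=o(N)$. Thus only $o(N)$ gaps are smaller than $h_*-s$.

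To control the large gaps, widen the window by $2\theta$ at each edge, and let $h'$ be the new filling spacing. By continuity, $h'<h_*+s/2$ for small $\theta$. We repeat the argument of Sect. IV B with this cycle, keeping only those comparison states whose widths lie in

$$
\mathcal R=\left[H_fe^{-K'},\,H_ie^{K'}\right],\qquad K'=K+h' .
$$

By Eq. (4.5), this finite tower follows its cycle to within $\theta$ throughout the epoch. The signs therefore alternate at all of the test points.

States of the arbitrary tower that lie outside $\mathcal R$ add at most two to $S$. Averaging over $c$ now gives

$$
L\le\tfrac52h'+\sum_{\mathcal R}\min(d_\ell,h'), \tag{4.10}
$$

where the sum runs over gaps with both ends in $\mathcal R$.

These gaps add up to at most $L+2K'$. Eq. (4.10) therefore implies

$$
\sum_{\mathcal R}\max(d_\ell-h',0)\le2K'+\tfrac52h' ,
$$

so only $O(1)$ of them exceed $h_*+s$. Eq. (4.10) also shows that $\mathcal R$ contains at least $L/h'-\frac52$ gaps. The fraction of all gaps exceeding $h_*+s$ is thus at most $1-h_*/h'+o(1)$. This tends to zero when we take $N\to\infty$ and then $\theta\to0$.

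> **Lesson #4.** Exactly one geometric tower $(h_*,p_*)$ fills each window. Finite geometric towers achieve $L\ge Nh_*-C\log N$ from any fixed initial values of $\Omega$ and $H/\Gamma_{\max}$, with $C$ depending on those values and on the window. Conversely, if a sequence of towers achieves $L\ge Nh_*-o(N)$, then for every $s>0$ all but $o(N)$ of the gaps satisfy
>
> $$\left|\log(\Gamma_\ell/\Gamma_{\ell-1})-h_*\right|\le s .$$

### D. Narrow windows: The cost of precision

Finally, we evaluate $h_*$ for $\Omega_\pm=\Omega_c\pm\epsilon$ with $\Omega_c$ fixed and $\epsilon\to0$. In this limit $h_*\to0$. Otherwise (c) and continuity would produce a constant cycle of non-zero spacing.

Let $\eta=|\Gamma_E(p+i\omega)|/\Gamma_E(p)$, and let $\phi_1$ be the $k=\pm1$ part of Eq. (4.4). This is a sinusoid of amplitude $2\eta$. Stirling's formula,

$$
|\Gamma_E(p+i\omega)|=\sqrt{2\pi}\,\omega^{p-1/2}e^{-\pi\omega/2}\left[1+O(1/\omega)\right],
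$$

shows that $g=p-\phi_1'+O(\omega^2\eta^2)$.

Let $v$ be the displacement of $(\log\Omega,\log X)$ from the fixed point for $g\equiv p$. Eq. (4.3) gives $v=O(\omega\eta)$. Expanding Eq. (4.1) therefore yields

$$
v'=\begin{pmatrix}-Y&p\\ Y/2&-1\end{pmatrix}v+\begin{pmatrix}\phi_1'\\0\end{pmatrix}+O(\omega^2\eta^2),
\qquad Y=\frac{2-4p}{3}.
$$

The matrix here is contracting, so the remainder changes the periodic solution only by $O(\omega^2\eta^2)$. Solving the linear system gives

$$
W_\pm=\overline\Omega(p)\left[1\pm2\eta\,|T(i\omega)|\right]+O(\omega^2\eta^2),\qquad 
T(z)=\frac{z(z+1)}{(z+1)(z+Y)-pY/2}. \tag{4.11}
$$

Note that $|T(i\omega)|=1+O(\omega^{-2})$.

We now impose $W_\pm=\Omega_c\pm\epsilon$. The sum of the two conditions gives $p_*=p_c+O(\omega^2\eta^2)$, where $p_c=2(1-\Omega_c)/(4-\Omega_c)$. Replacing $p_*$ by $p_c$ changes $\eta$ by a relative amount $O(\omega^2\eta^2\log\omega)$, which is negligible here. The difference of the two conditions then gives

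$$
\epsilon=2\Omega_c\,|T(i\omega)|\,\frac{|\Gamma_E(p_c+i\omega)|}{\Gamma_E(p_c)}
\left[1+O(\epsilon\log^2\epsilon)\right],\qquad \omega=\frac{2\pi}{h_*}, \tag{4.12}
$$

with $T$ evaluated at $p_c$. Stirling's formula allows us to invert this relation.

> **Lesson #5.** With $\Lambda=\log(1/\epsilon)$, the optimal spacing obeys
>
> $$\frac{\pi^2}{h_*}=\Lambda-\left(\tfrac12-p_c\right)\log\frac{2\Lambda}{\pi}+\log\frac{\sqrt{8\pi}\,\Omega_c}{\Gamma_E(p_c)}+O\!\left(\frac{\log\Lambda}{\Lambda}\right). \tag{4.13}$$
>
> By Eqs. (1.1) and (2.5), taking $N\to\infty$ and then $\epsilon\to0$, the maximum number of $e$-folds of stasis satisfies
>
> $$\frac{\mathcal N_{\max}}{N}\sim\frac{2\pi^2}{(4-\Omega_c)\log(1/\epsilon)} .$$

As an illustration, consider matter/radiation equality maintained to within $\epsilon=0.01$. The leading term of Eq. (4.12) gives $h_*\approx2.4$, or about $1.4$ $e$-folds per state. At this order, no tower with fewer than about 44 states can sustain 60 $e$-folds. For the benchmark $\gamma\delta=7$ of Ref. [1], Eq. (4.8) instead requires at least of order $10^6$ states.

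## V. Conclusions

Earlier work showed that power-law towers give a stasis whose duration grows as $\log N$, and that exponential towers give one whose duration grows as $N$. We have shown that linear growth is the best possible and have identified its exact coefficient for every tolerance window. We have also proved that geometric widths, which emerged from the numerical optimization of Ref. [4], are forced by near-optimality.

Our results have definite limits. The coefficient $h_*$ is exact when duration is measured by the fall of $\log H$. For $e$-folds at finite $\epsilon$, Eq. (2.5) determines the optimal coefficient to within a factor $1+2\epsilon/3$. We have not determined whether the $\log N$ in Eq. (1.1) is necessary, and our rigidity statement concerns the widths and not the abundances. We have also assumed constant widths and direct decays to radiation. Intra-ensemble cascades and the mechanisms of Ref. [7] lie outside our analysis.

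> **Take-Away Summary Lesson.** Each additional decaying state can extend stasis by at most a fixed amount $h_*$, up to an overall additive constant. This amount depends only on the tolerance window. Geometric towers attain it asymptotically, and every tower that does so has asymptotically geometric widths. An observed stasis of duration $L$, if produced by direct decays, requires at least $L/h_*-\frac12$ distinct lifetimes in the dark sector.
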